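\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ostar}{{\Omega^*}}
\newcommand{\ostar}{\omega^*}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The lowest tones of free plates]{An isoperimetric inequality for the lowest tones of free plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega_1,\dots,\omega_d$ be the first nontrivial eigenvalues of a free plate under tension in $\RR^d$. We prove that, at fixed volume, the ball minimizes $\sum_{k=1}^d\omega_k^{-(d-1)/d}$. This holds in every dimension, for every positive tension, and for every Poisson's ratio for which the bending energy is nonnegative. In the plane it says that the disk minimizes the sum of the two longest periods of vibration.

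The inequality is stronger than the harmonic mean inequality conjectured by Chasman, which was recently proved for Poisson's ratio zero. We deduce the harmonic mean inequality for all these Poisson's ratios, with a quadratic stability estimate whose constant depends only on the dimension.
\end{abstract}

\maketitle

\section{\bf Introduction}
Szeg\H o \cite{S54} and Weinberger \cite{W56} showed that the ball has the highest fundamental tone among free membranes of a given volume. Chasman \cite{C11} proved the same for free plates under tension with Poisson's ratio zero:
\begin{equation}\label{tone}
\omega_1(\Omega)\le\omega_1(\Ostar),
\end{equation}
where $\Ostar$ is a ball with the volume of $\Omega\subset\RR^d$. She also conjectured the stronger inequality
\begin{equation}\label{harm}
\frac1d\sum_{k=1}^d\frac1{\omega_k(\Omega)}\ge\frac1{\omega_1(\Ostar)}.
\end{equation}

The membrane version of \eqref{harm} was conjectured by Ashbaugh and Benguria \cite{AB93}. Xia and Wang \cite{XW} proved it with $d-1$ eigenvalues in place of $d$, He, Li and Tang \cite{HLT} proved it in full, and Li and Wang \cite{LW} made it quantitative. For plates with Poisson's ratio zero, \eqref{harm} is proved, with a quantitative refinement, in the recent preprint \cite{HM}. A sharp quantitative form of \eqref{tone} is due to Buoso, Chasman and Provenzano \cite{BCP}.

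For nonzero Poisson's ratio $\sigma$, Chasman \cite{C16} conjectured that \eqref{tone} holds whenever $-1/(d-1)<\sigma<1$. Her partial result assumes that the fundamental mode of the ball has simple angular dependence, and restricts the parameters unless $d=3$.

In this paper we show that \eqref{harm} remains true when the eigenvalues are raised to the power $(d-1)/d$, on the whole range $-1/(d-1)\le\sigma\le1$. Lowering the power strengthens the inequality, so this improves on \eqref{harm} in every dimension, even for $\sigma=0$.

As in \cite{W56,C11}, our trial functions extend the fundamental modes of the ball. From \cite{HLT} we take the idea of splitting their masses and energies into a trace-free angular term and a remainder. In \cite{HLT} the remainders have a favorable sign and can be discarded. Here one of them can have the wrong sign when $\sigma>0$, and the lower power requires us to extract a definite gain from the others. We obtain that gain from rearrangement inequalities.

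\section{\bf Formulating the problem}
Let $\Omega\subset\RR^d$, $d\ge2$, be a nonempty bounded open set, and let $\tau>0$ be the tension. The plate energy and Rayleigh quotient are
\[
\mathcal E[u]=\int_\Omega(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2+\tau|Du|^2\,dx,\qquad Q[u]=\frac{\mathcal E[u]}{\int_\Omega u^2\,dx}.
\]
Put $s=(d-1)\sigma$. The bending part of the integrand equals
\[
(1-\sigma)\Big|D^2u-\frac{\Delta u}{d}I\Big|^2+\frac{1+s}{d}(\Delta u)^2.
\]
It is nonnegative for all $u$ exactly when $-1\le s\le d-1$, and we then call $\sigma$ \emph{admissible}. Define
\[
\omega_k(\Omega)=\inf_{\substack{V\subset H^2(\Omega)\\ \dim V=k+1}}\ \max_{0\ne u\in V}Q[u],\qquad k=0,1,2,\dots
\]
Thus $\omega_0=0$. If $\Omega$ is smooth and $-1<s<d-1$, these numbers are the eigenvalues of $\Delta\Delta u-\tau\Delta u=\omega u$ under two natural boundary conditions \cite[Sections 4 and 7]{C16}. We need the explicit form of only one of them:
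\begin{equation}\label{BC}
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0\qquad\text{on }\partial\Omega.
\end{equation}

A change of variables gives $\omega_k(\tau,\Omega)=R^4\omega_k(R^{-2}\tau,R\Omega)$. So in the proofs we may assume that $\Omega$ has the volume of the unit ball $\BB$. We normalize Lebesgue measure so that $|\BB|=1$, and write $r=|x|$, $\theta=x/r$ and $t_+=\max(t,0)$.

\section{\bf Main result}
Negative powers of $0$ are understood to be $+\infty$.

\begin{thm}\label{main}
Let $d\ge2$, let $\tau>0$, and let $\sigma$ be admissible. Every nonempty bounded open set $\Omega\subset\RR^d$ satisfies
\begin{equation}\label{iso}
\frac1d\sum_{k=1}^d\omega_k(\Omega)^{-(d-1)/d}\ge\omega_1(\Ostar)^{-(d-1)/d}.
\end{equation}
Equality holds for balls, and only for sets that agree with a ball up to measure zero.
\end{thm}

A mode with eigenvalue $\omega$ has period $2\pi/\sqrt\omega$, so for $d=2$ this is an inequality for the sum of two periods. By the power mean inequality, \eqref{iso} implies \eqref{harm}, and hence \eqref{tone}, for every admissible $\sigma$. The room gained over \eqref{harm} also gives stability in terms of the Fraenkel asymmetry $\mathcal A(\Omega)=\inf_y|\Omega\triangle(\Ostar+y)|/|\Omega|$.

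\begin{thm}\label{stab}
There is a constant $c_d>0$, depending only on $d$, such that under the same hypotheses
\[
\frac1d\sum_{k=1}^d\frac{\omega_1(\Ostar)}{\omega_k(\Omega)}\ge1+c_d\,\mathcal A(\Omega)^2.
\]
\end{thm}

The power $2$ cannot be lowered, since it is already optimal for \eqref{tone} when $\sigma=0$ \cite{BCP}. We do not claim that the power in \eqref{iso} is optimal; see Section~\ref{further}.

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{ballsec} -- Identifying the fundamental mode of the ball and estimating its radial part
\item Section \ref{trialsec} -- Extending this mode and computing masses and energies
\item Section \ref{monsec} -- Measuring how far the integrands are from being monotone
\item Section \ref{rearsec} -- Controlling the angular terms by rearrangement
\item Sections \ref{proofsec} and \ref{stabsec} -- Proving the two theorems.
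\end{itemize}

\section{\bf The fundamental mode of the ball}\label{ballsec}
Write $\ostar=\omega_1(\BB)$ and $\lambda=\ostar/\tau$. Given a function $f(r)$, we put
\[
\rho=rf,\qquad v=-f',\qquad\text{so that}\quad\rho'=f-rv.
\]

\begin{prop}\label{ball} (Fundamental mode)
We have $\omega_1(\BB)=\dots=\omega_d(\BB)$ and $d-1\le\lambda\le d+2$. Define $a,b>0$ by $a^2b^2=\ostar$ and $b^2-a^2=\tau$. There are constant multiples $f_-$ of $r^{-d/2}J_{d/2}(ar)$ and $f_+$ of $r^{-d/2}I_{d/2}(br)$, not both zero, with the following property. For $f=f_-+f_+$, each $f(r)x_k$ is a weak eigenfunction with eigenvalue $\ostar$, and $\rho''(1)=sv(1)$.
\end{prop}

\begin{proof}
First let $-1<s<d-1$. The trial function $x_1$ gives $\lambda\le d+2$. The eigenspace of $\ostar$ is finite-dimensional and invariant under $O(d)$. So it contains an eigenfunction $u$ of mean zero that involves spherical harmonics of only one degree $l$.

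If $l\ge1$, then
\[
\lambda\int_\BB u^2\,dx\ge\int_\BB|Du|^2\,dx>l(l+d-2)\int_\BB u^2\,dx.
\]
This excludes $l\ge2$, because $2d\ge d+2$. If $l=0$, then $\lambda$ is at least the first positive radial Neumann eigenvalue $j_{d/2,1}^2$. That number exceeds $2(d+2)$ by Rayleigh's formula $\sum_kj_{\nu,k}^{-2}=1/(4\nu+4)$ for the positive zeros of $J_\nu$ \cite[\S15.51]{Watson}. Hence $l=1$ and $\lambda\ge d-1$.

By reflecting and permuting coordinates we obtain $d$ eigenfunctions $u=f(r)x_k$ with a common $f$. They solve $(\Delta+a^2)(\Delta-b^2)u=0$. Thus $(b^2-\Delta)u$ and $(a^2+\Delta)u$ are regular solutions of degree one of the Helmholtz and modified Helmholtz equations, which gives the form of $f$. Since $\Delta u=(\rho''-(d-1)v)\theta_k$, condition \eqref{BC} reads $\rho''(1)=sv(1)$.

Now let $\sigma_0$ be an endpoint of the admissible range, and take $\sigma=(1-t)\sigma_0$ with $t\downarrow0$. Each $\omega_k$ is upper semicontinuous in $\sigma$, and $\mathcal E_\sigma\ge(1-t)\mathcal E_{\sigma_0}$. So $\omega_k$ converges to its value at $\sigma_0$. Normalize $f_-(0)^2+f_+(0)^2=1$. Along a subsequence $f$ converges smoothly, and all the assertions pass to the limit.
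\end{proof}

\begin{lemma}\label{radial} (Radial part)
We may normalize $f(1)=1$. Then $p:=\rho'(1)$ and $q:=v(1)$ are positive, $p+q=1$, and
\begin{gather}
v\ge qr,\qquad\rho'>0,\qquad\rho''\le sqr\qquad\text{on }[0,1],\label{shape}\\
(d+3)(3+s)q\le\tau p,\qquad q^2\le\tau p^2.\label{pq}
\end{gather}
\end{lemma}

\begin{proof}
Put $G=-f_-'/r$, $H=f_+'/r$ and $g=G-H=v/r$. The Bessel equations give
\begin{align*}
(r^{d+2}G)'&=a^2r^{d+1}f_-,&(r^{d+3}G')'&=-a^2r^{d+3}G,\\
(r^{d+2}H)'&=b^2r^{d+1}f_+,&(r^{d+3}H')'&=b^2r^{d+3}H.
\end{align*}
Note that $a^2<\lambda\le d+2$. We claim that if $G(0)>0$, then $rG$ is increasing and
\begin{equation}\label{G}
0<-G'\le\frac{a^2rG}{d+3}\le G\qquad\text{on }(0,1].
\end{equation}
Indeed, as long as $rG$ increases, integrating the equation for $G'$ gives \eqref{G}. In turn \eqref{G} gives $(rG)'\ge G/(d+3)>0$, so the increase continues up to $r=1$. If $H(0)>0$, then $H$ has nonnegative Taylor coefficients, and
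\begin{equation}\label{H}
0<H'\le\frac{b^2rH}{d+3},\qquad H'\le bH.
\end{equation}
The first bound follows by integration as before, and the second holds because $(H')^2-b^2H^2$ is decreasing.

Since $\rho''=-r(rg'+3g)$, the boundary condition says that
\begin{equation}\label{bc1}
G'(1)+(3+s)G(1)=H'(1)+(3+s)H(1).
\end{equation}
Testing the weak equation for $fx_1$ against $x_1$ gives
\begin{equation}\label{bc2}
\tau f(1)=\ostar\int_\BB fx_1^2\,dx=\ostar\int_0^1fr^{d+1}\,dr=b^2G(1)+a^2H(1).
\end{equation}
Because $3+s\ge2$, relations \eqref{G}--\eqref{bc1} force $G(0)$ and $H(0)$ to be nonzero and of the same sign. We take them positive. Then $f(1)>0$ by \eqref{bc2}, and we normalize $f(1)=1$.

By \eqref{G} we have $G''=-a^2G-(d+3)G'/r\le0$. So $g$ is concave, with $g'<0$ on $(0,1]$. Hence $(3+s)q=-g'(1)>0$, which gives $v\ge qr$ and $f\ge1$. Also $\rho''/r=-(rg'+3g)$ increases to its value $sq$ at $r=1$. Finally, $\tau r^2g\le b^2G(1)<\tau\le\tau f$, so $\rho'=f-r^2g>0$. This proves \eqref{shape}.

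Subtracting $\tau q=(b^2-a^2)(G(1)-H(1))$ from \eqref{bc2}, we find
\[
\tau p=a^2G(1)+b^2H(1)\ge(d+3)\big(H'(1)-G'(1)\big)=(d+3)(3+s)q.
\]
If $b<1$, then $\tau<1$, and this already implies $q^2\le\tau p^2$. Suppose $b\ge1$. From $\ostar\ge\tau$ we get $a^2\ge b^2/(b^2+1)\ge b/(b+1)$. From
\[
2q\le H'(1)-G'(1)\le bH(1)+G(1)=(b+1)H(1)+q
\]
we get $H(1)\ge q/(b+1)$. Since $G(1)\ge q$, it follows that $\tau p\ge bq\ge\sqrt\tau\,q$.
\end{proof}

\section{\bf Trial functions}\label{trialsec}
We continue $f$ past $r=1$ by setting $v=qr^{-2-s}$. Then $\rho''=sv$, so the boundary condition \eqref{BC} continues to hold on larger spheres. When $\sigma=0$ this is the linear extension of $\rho$ used in \cite{C11}. When $\sigma<0$, the derivative $\rho'$ may reach zero at a first radius $r_*>1$. In that case we keep $\rho$ constant for $r\ge r_*$, so that $v=\rho(r_*)/r^2$ there.

In every case $\rho$ is nondecreasing, $f$ is positive and decreasing, and $v$ is positive and decreasing on $[1,\infty)$. The functions $u_k=f(r)x_k$ lie in $C^{1,1}_{\rm loc}(\RR^d)$, and they are $C^2$ near $r=1$.

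\begin{lemma}\label{center} (Trial functions)
After a rigid motion of $\Omega$, the functions $1,u_1,\dots,u_d$ are mutually orthogonal in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
We find Weinberger's center by minimization, as in \cite{Lau}. The function $y\mapsto\int_\Omega\int_0^{|x-y|}\rho(t)\,dt\,dx$ tends to infinity with $|y|$. Place the origin at a minimum point; then every $u_k$ has mean zero. A rotation about the origin now diagonalizes the matrix $\int_\Omega u_ju_k\,dx$.
\end{proof}

We fix this position of $\Omega$. With $\Pi=I-\theta\otimes\theta$, we have
\begin{align*}
Du_k&=\rho'\theta_k\theta+f\,\Pi e_k,\\
D^2u_k&=\rho''\theta_k\,\theta\otimes\theta-v\big(\theta_k\Pi+\theta\otimes\Pi e_k+\Pi e_k\otimes\theta\big).
\end{align*}
The masses and normalized energies of the trial functions are therefore
\[
m_k:=\int_\Omega\rho^2\theta_k^2\,dx,\qquad K_k:=\frac{\mathcal E[u_k]}{\tau}=\int_\Omega A\theta_k^2+B(1-\theta_k^2)\,dx,
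\]
where
\begin{align*}
A&=(\rho')^2+c_1v^2+\tau^{-1}(\rho''-sv)^2,&c_1&=(d-1-s)(1+s)/\tau,\\
B&=f^2+c_2v^2,&c_2&=2(1-\sigma)/\tau.
\end{align*}
On the ball, $m_k$ equals $m:=\frac1d\int_\BB\rho^2\,dx$ and $K_k$ equals $\lambda m$. The constants $c_1$ and $c_2$ are nonnegative, and $c_1+(d-1)c_2=(d-1-s)(3+s)/\tau$. So \eqref{pq} gives
\begin{equation}\label{c12}
\big(c_1+(d-1)c_2\big)q\le\frac{d}{d+3}\,p,\qquad c_2q\le\min\Big(\frac25,\frac1d\Big)p.
\end{equation}
We also set
\[
N_w=wA+(d-w)B,\qquad\beta=B(1)-A(1),\qquad\delta=d+2-\lambda\ge0.
\]

\begin{lemma}\label{const} (Constants of the ball)
We have $\lambda m\ge1$, $0\le\beta\le11/10$, and
\begin{gather}
\frac{d+4}{d+2}\,\delta\le\min(\beta,1),\label{link}\\
\lambda-(w-1)\beta\ge d+2-w\qquad\text{for }0\le w\le d.\label{link2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bc2}, $\int_\BB u_1x_1\,dx=1/\lambda$. Since $\int_\BB x_1^2\,dx=1/(d+2)$, the Cauchy--Schwarz inequality gives $\lambda m\ge(d+2)/\lambda\ge1+\delta/(d+2)$.

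Next we derive an identity of Rellich type. Let $\mathcal B(R)$, $\mathcal T(R)$ and $\mathcal M(R)$ be the bending energy, tension energy and mass of the $u_k$ on $R\BB$, summed over $k$. Using $u_k(Rx)$ as trial functions on $\BB$ shows that $R^4\mathcal B(R)+R^2\mathcal T(R)-\ostar\mathcal M(R)\ge0$, with equality at $R=1$. The derivative vanishes there, so
\[
d\tau\big(\lambda-N_1(1)\big)=4\mathcal B(1)+2\mathcal T(1)\ge2d\ostar m.
\]
Hence $\lambda\ge N_1(1)+2+2\delta/(d+2)$. Now $B(1)\ge1$, and
\[
N_w(1)=dB(1)-w\beta\ge d-w\qquad\text{for }0\le w\le d.
\]
In particular $N_1(1)\ge d-\min(\beta,1)$, which gives \eqref{link} and $\beta\ge0$. The identity $N_1(1)-(w-1)\beta=N_w(1)$ gives \eqref{link2}. Finally, $\beta\le B(1)\le1+\frac25pq\le11/10$.
\end{proof}

Both theorems are trivial if $\omega_1(\Omega)=0$, so we assume $\omega_1(\Omega)>0$ and put
\[
S_k=\ostar/\omega_k(\Omega),\qquad\widehat S_k=\lambda m_k/K_k.
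\]

\begin{lemma}\label{ritz} (Using the trial functions)
For every $\alpha>0$,
\[
\max_k\widehat S_k\le S_1,\qquad\sum_{k=1}^d\widehat S_k^{\,\alpha}\le\sum_{k=1}^dS_k^\alpha,\qquad\prod_{k=1}^dS_k\ge\Big(\frac{\lambda}{d+2}\Big)^d.
\]
\end{lemma}

\begin{proof}
Let $\kappa_1\le\dots\le\kappa_d$ be the eigenvalues of $Q$ on a $d$-dimensional space of functions with mean zero. Adjoining the constants shows that $\omega_k\le\kappa_k$. On the span of the $u_k$, the numbers $\tau K_k/m_k$ are the diagonal entries of a symmetric matrix with eigenvalues $\kappa_k$. This gives the first inequality, and the second follows by convexity of $t^{-\alpha}$.

For the third we use linear trial functions, as in \cite{AB93,ZTL}. They give $\prod\kappa_k=\tau^d/\det\Sigma$, where $\Sigma$ is the covariance matrix of $\Omega$. A volume-preserving linear map makes $\Sigma$ scalar without changing its determinant. Since the ball minimizes $\int|x|^2\,dx$, we obtain $\det\Sigma\ge(d+2)^{-d}$.
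\end{proof}

\section{\bf Partial monotonicity of the integrands}\label{monsec}
For a radial function $F$, write
\[
[F](r)=\operatorname{sgn}(r-1)\,\big(F(r)-F(1)\big).
\]
The partial monotonicity of \cite{C11} corresponds to $[F]\le0$. We will compare all such increments with the nonnegative functions
\[
X=[\rho^2],\qquad Y=-[f^2],\qquad\varphi=1-\min(r,1/r)^2.
\]
They satisfy $X+Y=f^2|1-r^2|\ge\varphi$. Integrating \eqref{shape} gives
\begin{equation}\label{inside}
f\ge1+\tfrac12q\varphi,\qquad Y\ge q\varphi,\qquad\rho'\ge p-\tfrac12s_+q\varphi\qquad\text{for }r<1.
\end{equation}

Let $E=\Omega\triangle\BB$ and $z_k=\int_\Omega\theta_k^2\,dx-1/d$, so that $\sum z_k=0$. Comparing integrals over $\Omega$ and $\BB$ as in \cite{HLT}, we obtain
\begin{equation}\label{split}
\begin{split}
m_k&=m+z_k+\int_EX\theta_k^2\,dx,\\
K_k&=\lambda m-\beta z_k+\int_E[A]\theta_k^2+[B](1-\theta_k^2)\,dx.
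\end{split}
\end{equation}
Consequently, for any numbers $\ell_k$ and $H_k$ with $\sum H_k=d$,
\begin{equation}\label{weighted}
\begin{split}
\sum_k(H_kK_k-\lambda\ell_km_k)={}&\lambda m\sum_k(1-\ell_k)-\sum_k(\beta H_k+\lambda\ell_k)z_k\\
&-\sum_k\int_E\big(\lambda\ell_kX-[N_{H_k}]\big)\theta_k^2\,dx.
\end{split}
\end{equation}

\begin{lemma}\label{mono} (Increments of the energy) Let $r\ne1$.
\begin{enumerate}
\item[(i)] If $r>1$ or $v(r)\ge q$, then $-[B]\ge Y$ and $[A]\le s_+XY/(X+Y)$.
\item[(ii)] Otherwise $-[B]=Y-c_2(q^2-v^2)$ and $[A]\le-(d-1)c_2(q^2-v^2)$, where $0<q^2-v^2\le q^2\varphi$.
\end{enumerate}
In both cases $-[B]\ge(1-1/d)Y$ and $[A]\le1$, and
\begin{equation}\label{Nw}
-[N_w]\ge(d-w)Y-w(d-1)\frac{XY}{X+Y}\qquad\text{for }1\le w\le d.
\end{equation}
\end{lemma}

\begin{proof}
The statements about $B$ in (i) and (ii) follow from its definition, since $v\le q$ for $r>1$ and $v\ge qr$ for $r<1$. Note that $A(1)=p^2+c_1q^2$.

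Let $r>1$ and $s\le0$. Up to $r_*$ the function $A=(\rho')^2+c_1v^2$ is nonincreasing. Beyond $r_*$ we have $A=(c_1+s^2/\tau)v^2\le A(1)$ by \eqref{pq}. Thus $[A]\le0$.

Let $r>1$ and $s>0$. Then $[A]\le(\rho')^2-p^2=s\int_1^r2\rho'v\,dt$, and this is at most $1$ because $\rho'\le f\le1$. For any constant $\xi\in[0,1]$,
\[
\xi^2X'+(1-\xi)^2Y'\ge\frac{X'Y'}{X'+Y'}=\frac{2rf\rho'v}{r\rho'+v}\ge2\rho'v,
\]
since $rf=r\rho'+r^2v$. Integrating and then minimizing over $\xi$ proves (i) in this case.

Let $r<1$. Then $[A]\le p^2-(\rho')^2+c_1(q^2-v^2)$. By \eqref{shape} and \eqref{inside},
\[
p^2-(\rho')^2=\int_r^12\rho'\rho''\,dt\le s_+qX,\qquad p^2-(\rho')^2\le2p(p-\rho')\le s_+pY.
\]
Averaging these bounds with weights $Y$ and $X$ proves (i) when $v\ge q$; in that case also $[A]\le p^2$. When $v<q$, we have $\rho'\ge1-v=p+(q-v)$, and so $(\rho')^2-p^2\ge(p/q)(q^2-v^2)$. Then \eqref{c12} proves (ii).

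The remaining claims follow from (i) and (ii), using $c_2q^2\varphi\le Y/d$ for $r<1$ and $w(d-1)\ge d-w$.
\end{proof}

In the plane we need a more precise estimate.

\begin{lemma}\label{mono2} (Two dimensions)
Let $d=2$, $0\le w\le2$ and $w'=2-w$. If $\max(2,2w')\le\mu\le10w'$, then
\[
\mu X-[N_w]\ge\big((1-p^2)w'+p^2\mu\big)\varphi.
\]
\end{lemma}

\begin{proof}
Here $|s|\le1$ and $\mu-w'\ge\max(w,w')$.

Let $r>1$. By Lemma~\ref{mono}, the left side is at least $w'\varphi+(\mu-w')(X-[A]_+)$. It suffices to show that $X-[A]_+\ge p^2\varphi$. If $s>0$, then $[A]\le\int_1^r2\rho'v\,dt\le qX$ and $X\ge2p(r-1)\ge p\varphi$, which gives the claim. If $s\le0$, then $[A]\le0$ and $\rho'\ge p-q\log r$. For $\xi=\log r\le p$ we obtain
\[
X\ge2(\rho-1)\ge2p\xi-q\xi^2\ge2p^2\xi\ge p^2\varphi.
\]
At $\xi=p$ we have $X\ge2p^2-qp^2\ge p^2$, which covers all larger $r$.

Let $r<1$, and put $\Gamma=q\int_r^12t\rho'\,dt\ge0$. By \eqref{inside},
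\begin{gather*}
X+Y\ge\varphi+q\varphi^2,\qquad\Gamma\ge pq\varphi-\tfrac14q^2\varphi^2,\\
X-\Gamma=\int_r^12t\rho'(f-q)\,dt\ge p^2\varphi-\tfrac1{12}q^2\varphi^3.
\end{gather*}
If $v\ge q$, then $-[B]\ge Y$ and $[A]\le\int_r^12\rho'\rho''\,dt\le\Gamma$. If $v<q$, then $[A]\le0$ and $-[B]\ge Y-\frac25pq\varphi\ge Y-\Gamma-\frac1{10}q\varphi^2$. In either case,
\begin{align*}
\mu X-[N_w]&\ge w'\big(X+Y-\tfrac1{10}q\varphi^2\big)+(\mu-w')(X-\Gamma)\\
&\ge w'\varphi+(\mu-w')p^2\varphi+q\varphi^2\big(\tfrac9{10}w'-\tfrac1{12}(\mu-w')\big).
\end{align*}
The last term is nonnegative.
\end{proof}

\section{\bf Rearrangement inequalities}\label{rearsec}
The next two lemmas control the angular terms $z_k$ by integrals over $E$.

\begin{lemma}\label{ellipsoid} (Comparison with ellipsoids)
If $\Lambda_1,\dots,\Lambda_d$ are positive and $\prod\Lambda_k\ge1$, then
\[
-\sum_k(\Lambda_k-1)(m+z_k)\le\sum_k\int_E(Y+\Lambda_kX)\theta_k^2\,dx.
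\]
\end{lemma}

\begin{proof}
The symmetric decreasing rearrangement of $(1-\sum\Lambda_kx_k^2)_+$ is at most $(1-r^2)_+$, and $f^2$ is radially decreasing. The Hardy--Littlewood inequality \cite[Theorem 3.4]{LL} therefore gives
\[
\int_\Omega f^2\Big(1-\sum_k\Lambda_kx_k^2\Big)dx\le\int_\BB f^2(1-r^2)\,dx.
\]
That is, $dm-\sum\Lambda_km_k\le\int_EY\,dx$. Now substitute \eqref{split}.
\end{proof}

\begin{lemma}\label{planar} (Two dimensions)
Let $d=2$ and $z=z_1=-z_2$. If $0\le z_0\le\min(z,1/6)$, then
\[
\int_E\varphi\,\theta_2^2\,dx\ge z_0z\qquad\text{and}\qquad\int_E\varphi\,dx\ge3z_0z.
\]
\end{lemma}

\begin{proof}
In polar coordinates our measure is $d(r^2)\,d\vartheta/2\pi$. Since $z\le\int_{\BB\setminus\Omega}\theta_2^2\,dx$,
\[
2z^2-\int_E\varphi\,\theta_2^2\,dx\le\int_\BB(2z-\varphi)_+\theta_2^2\,dx\le z^2.
\]
This proves the first inequality. For the second, put $\psi=3z_0\cos2\vartheta$, so that $|\psi|\le1/2$. Then
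\[
6z_0z-\int_E\varphi\,dx\le\int_{\RR^2}\big(\operatorname{sgn}(r-1)\psi-\varphi\big)_+dx.
\]
A ray with $\psi<0$ contributes $\psi^2/2$. A ray with $\psi>0$ contributes $-\psi-\log(1-\psi)\le5\psi^2/6$. The average over $\vartheta$ is at most $3z_0^2$, and hence at most $3z_0z$.
\end{proof}

\section{\bf Proof of the isoperimetric inequality}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Balls give equality by Proposition~\ref{ball}. Put $\alpha=(d-1)/d$ and $\eps=1/(d-1)$, so that $1/\alpha=1+\eps$. Suppose that $\sum S_k^\alpha\le d$. We will show that $|E|=0$. Then every $\widehat S_k$ equals $1$, so $\sum S_k^\alpha=d$ by Lemma~\ref{ritz}, and the theorem follows.

Let $h=\max(1,S_1^\alpha)$, so that $1\le h<d$. We claim that
\begin{equation}\label{apriori}
\lambda\le(d+2)\,\frac{d-h}{d-1}\,h^\eps.
\end{equation}
This is clear if $h=1$. Otherwise it follows from Lemma~\ref{ritz} and the arithmetic-geometric mean inequality, which give
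\[
\Big(\frac\lambda{d+2}\Big)^{d-1}\le\prod_kS_k^\alpha\le h\Big(\frac{d-h}{d-1}\Big)^{d-1}.
\]
By Lemma~\ref{ritz} we may increase the numbers $\widehat S_k^{\,\alpha}$ to numbers $w_k$ such that
\begin{equation}\label{wk}
0<w_k\le h,\qquad\sum_kw_k=d,\qquad\lambda m_k\le w_k^{1+\eps}K_k.
\end{equation}

\medskip\noindent\emph{The case $d=2$.}
Label the axes so that $w_1=1+t$ and $w_2=1-t$ with $t\ge0$, and write $z=z_1$. By \eqref{link} and \eqref{apriori},
\[
10/3\le\lambda\le4(1-t^2),\qquad\text{so}\quad t^2\le1/6.
\]
Since $c_2-c_1=(1-\sigma)^2/\tau$, we also have $\beta\ge\beta_0:=1-p^2$.

Take $k=2$ in \eqref{wk}. Using \eqref{split} with $[A]\le X$ and $[B]\le0$, we get
\[
\big(\lambda+\beta(1-t)^2\big)z\ge\lambda m\,t(2-t)\ge t(2-t).
\]
The coefficient of $z$ is at most $4(1-t^2)+\frac43(1-t)^2\le\frac83(2-t)$. Therefore $z\ge z_0:=3t/8$, and $z_0<1/6$.

Now choose $\ell_1=1-t/2$, $\ell_2=1+t/2$ and $H_k=\ell_kw_k^2$. Then
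\[
H_1=1+\tfrac12(3t-t^3)\in[1,1.58],\qquad H_2=2-H_1\in[0.42,1].
\]
Also $\lambda\ell_1\in[2.6,4]$ and $\lambda\ell_2\in[10/3,5]$, so Lemma~\ref{mono2} applies to both pairs $(w,\mu)=(H_k,\lambda\ell_k)$. The left side of \eqref{weighted} is nonnegative by \eqref{wk}. Hence
\[
zt\big(\lambda-\beta(3-t^2)\big)\ge C_1\int_E\varphi\,dx+(C_2-C_1)\int_E\varphi\,\theta_2^2\,dx,
\]
where $C_1=\beta_0H_2+p^2\lambda\ell_1$ and $C_2=\beta_0H_1+p^2\lambda\ell_2\ge C_1$.

If $t=0$, this forces $|E|=0$. If $t>0$, Lemma~\ref{planar} gives
\[
\tfrac38(2C_1+C_2)\le\lambda-\beta_0(3-t^2)\le\beta_0(1-3t^2)+p^2\lambda.
\]
That is impossible, because
\[
\tfrac38(2C_1+C_2)\ge\beta_0\big(\tfrac98-\tfrac9{16}t\big)+p^2\lambda\big(\tfrac98-\tfrac3{16}t\big),
\]
while $\frac98-\frac9{16}t>1-3t^2$ and $\frac98-\frac3{16}t>1$.

\medskip\noindent\emph{The case $d\ge3$.}
Define
\[
L=\frac{\lambda-(d-1)\beta}{d},\qquad C_*=d+1-\frac{(d+3)h}{4}-\frac1{(d-1)h}.
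\]
We have $L>0$ by \eqref{link2}. By Lemma~\ref{numbers} below, we can fix $C$ with
\begin{equation}\label{Cchoice}
\max\Big(L,\ \frac{dL^2}{\lambda}\sqrt h\Big)<C<C_*.
\end{equation}
Set
\[
\Lambda(w)=1+\frac{\beta(w-1)+\lambda(w^{-\eps}-1)}{C},\qquad\Lambda_k=\Lambda(w_k).
\]

We first check that Lemma~\ref{ellipsoid} applies. Let $\gamma=(\lambda\eps-\beta)/C$ and $\mathcal I_j=\int_1^wt^{-j}\,dt$. The derivative of $\Lambda(w)e^{\gamma(w-1)}$ is a positive multiple of
\[
\mathcal I_{2+\eps}-\frac LC\Big(\mathcal I_{1+\eps}-\frac{(d-1)\beta}{\lambda}\,\mathcal I_0\Big).
\]
For $w<1$ this is negative, since $\mathcal I_{2+\eps}<\mathcal I_{1+\eps}<\mathcal I_0<0$ and $L<C$.

For $1<w\le h$ we have $\mathcal I_0\ge\mathcal I_{1+\eps}$ and $\mathcal I_{1+\eps}\le\sqrt w\,\mathcal I_{2+\eps}$. The second bound follows from Jensen's inequality, because $\mathcal I_{2+\eps}/\mathcal I_{1+\eps}$ is the mean of $e^{-\xi}$ over $[0,\log w]$ with the decreasing weight $e^{-\eps\xi}$. So the derivative is positive there, by \eqref{Cchoice}. Thus $\Lambda(w)\ge e^{-\gamma(w-1)}$ on $(0,h]$, which gives $\Lambda_k>0$ and $\prod\Lambda_k\ge1$.

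Now take $H_k=w_k$ and $\ell_k=w_k^{-\eps}$ in \eqref{weighted}. The left side is nonnegative by \eqref{wk}. The first two terms on the right add up to $-C\sum(\Lambda_k-1)(m+z_k)$. Lemma~\ref{ellipsoid} then yields
\begin{equation}\label{last}
\sum_k\int_E\big(P(w_k)-C(X+Y)\big)\theta_k^2\,dx\le0,
\end{equation}
where $P(w)=(\lambda-(w-1)\beta)X-[N_w]$.

We claim that $P(w)\ge C_*(X+Y)$ for $0\le w\le h$. As $P$ is affine in $w$, we need only check the endpoints. Put $\kappa=(d-1)h\ge2$, so that $d-h-C_*=(\kappa-2)^2/(4\kappa)$. By \eqref{link2} and \eqref{Nw},
\[
P(h)-C_*(X+Y)\ge\frac{(\kappa+2)^2}{4\kappa}X+\frac{(\kappa-2)^2}{4\kappa}Y-\kappa\frac{XY}{X+Y},
\]
which is nonnegative by Cauchy--Schwarz. At the other endpoint, $P(0)\ge(d+2)X+(d-1)Y$ and $C_*\le d-1$. This proves the claim.

It now follows from \eqref{last} that $(C_*-C)\int_E\varphi\,dx\le0$. Hence $|E|=0$.
\end{proof}

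It remains to justify the choice of $C$.

\begin{lemma}\label{numbers}
Let $d\ge3$ and $1\le h<d$, and assume \eqref{apriori}. Then $L<C_*$ and $dL^2\sqrt h/\lambda<C_*$.
\end{lemma}

\begin{proof}
Write $\sqrt h=1+t$. By \eqref{link},
\begin{equation}\label{Lbound}
\delta\le\frac{d+2}{d+4},\qquad L\le\frac{d+2}{d}-\frac{d^2+4d-2}{d(d+2)}\,\delta.
\end{equation}
Inequality \eqref{apriori} can be rewritten as the first inequality in
\begin{equation}\label{dbound}
\delta\ge\frac{d(d+2)}{(d-1)^2}\int_1^h\xi^{\eps-1}(\xi-1)\,d\xi\ge\frac{d(d+2)}{(d-1)^2}(h-1-\log h).
\end{equation}
From $\log h\le\sqrt h-1/\sqrt h$ we get $\sqrt h\,(h-1-\log h)\ge2t^2$. Therefore
\begin{equation}\label{Lh}
L\sqrt h\le\frac{d+2}{d}(1+t)-2\,\frac{d^2+4d-2}{(d-1)^2}\,t^2.
\end{equation}
Since $dL\le\lambda$, it suffices to prove $L\sqrt h<C_*$. We do this for $d\ge4$, and treat $d=3$ separately.

\emph{Let $d\ge5$.} We have $(d^2+4d-2)/(d-1)^2\ge(1+2/d)^2$, so maximizing \eqref{Lh} over $t$ gives $L\sqrt h\le1+2/d+1/8\le1.525$. The tangent line to $h-1-\log h$ at $h=5/2$, together with \eqref{Lbound} and \eqref{dbound}, gives
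\[
0.6h-0.92\le h-1-\log h\le\frac{(d-1)^2}{d(d+4)}\le\frac{d-2}{d+3}.
\]
Hence $h\le h_0:=(3.2d+1.28)/(d+3)$. Since $C_*$ decreases with $h$ and $h_0\ge2$, we conclude that $C_*\ge0.2d+0.68-1/8\ge1.555$.

\emph{Let $d=4$.} Then $C_*\ge\frac{14}{3}-\frac74(1+t)^2$, and \eqref{Lh} gives
\[
C_*-L\sqrt h\ge\tfrac1{12}(17-60t+59t^2)>0.
\]

\emph{Let $d=3$.} From $1/h\le1-2t+3t^2$ we get $C_*\ge2-2t-3t^2$. Inequality \eqref{apriori} gives $\delta\ge\frac52(3t^2+t^3)\ge\frac{15}2t^2$, and \eqref{Lbound} gives $L\le\frac53-\frac{19}{15}\delta$. Hence
\[
C_*-L\ge\tfrac13-2t+\tfrac{13}2t^2>0.
\]
Next, $3L/\lambda=1-2\beta/\lambda\le1-\frac{14}{25}\delta$ and $\delta\le\frac57$, so
\[
3L^2/\lambda\le\big(\tfrac53-\tfrac{19}{15}\delta\big)\big(1-\tfrac{14}{25}\delta\big)\le\tfrac53(1-\delta).
\]
Using $t(6t-1)^2\ge0$, we obtain
\[
C_*-3L^2\sqrt h/\lambda\ge\tfrac13-\tfrac{11}3t+\tfrac{19}2t^2+\tfrac{25}2t^3\ge\tfrac13-4t+\tfrac{27}2t^2>0.\qedhere
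\]
\end{proof}

\section{\bf Proof of the stability estimate}\label{stabsec}

\begin{proof}[Proof of Theorem~\ref{stab}]
In this proof $c$ and $C$ denote positive constants depending only on $d$. Let $\eta=\sum(S_k-1)$, which is nonnegative by Theorem~\ref{main}. Since $\mathcal A\le2$, we may assume that $\eta$ is smaller than a constant depending on $d$. In particular, $S_k\le d+1$.

With $\alpha=(d-1)/d$, we have $\alpha(S-1)-(S^\alpha-1)\ge c(S-1)^2$ on $[0,d+1]$. Summing over the $S_k$ and using Theorem~\ref{main}, we find $|S_1-1|\le C\sqrt\eta$.

By \eqref{weighted}, \eqref{Nw} and $\lambda\ge d-1$,
\[
\mathcal G:=\sum_k(\lambda m_k-K_k)=\int_E\lambda X-[N_1]\,dx\ge\frac34\int_{\BB\setminus\Omega}(1-r^2)\,dx\ge c|E|^2.
\]
The last step uses $|\BB\setminus\Omega|=|E|/2$.

By \eqref{split} and Lemma~\ref{mono}, each $K_k$ is at most $\overline K:=\lambda m+3|E|\le8$. Since $\sum m_k\ge dm$, we also have $\sum(\overline K-K_k)\le3d|E|+\mathcal G$. Writing $\underline K=\min K_k$ and using Lemma~\ref{ritz}, we obtain
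\[
\mathcal G=\sum_kK_k(\widehat S_k-1)\le\underline K\eta+|S_1-1|\sum_k(K_k-\underline K)\le8\eta+C\sqrt\eta\,\big(|E|+\mathcal G\big).
\]
For small $\eta$ the term involving $\mathcal G$ on the right can be absorbed. Thus $|E|^2\le C\eta+C\sqrt\eta\,|E|$, and so $\mathcal A(\Omega)^2\le|E|^2\le C\eta$.
\end{proof}

\section{\bf Further Directions}\label{further}
It is natural to ask whether the power $(d-1)/d$ in Theorem~\ref{main} can be replaced by every positive power. This is equivalent to the product inequality
\[
\omega_1(\Omega)\cdots\omega_d(\Omega)\le\omega_1(\Ostar)^d.
\]
One should not expect more, uniformly in the tension. On an ellipsoid with semi-axes $a_k$, the linear trial functions, which govern the limit $\tau\to0$, give the values $\tau(d+2)/a_k^2$, and the product of these depends only on the volume.

We have not proved the product inequality. Lemma~\ref{ritz} and \eqref{link} give it only up to the factor $\big((d+4)/(d+3)\big)^d$, which is less than $e$.

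\end{document}
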